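\documentclass[preprint,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Exact laws of the intermittency transition to generalized
synchronization in noisy time-delay systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we prove that generalized synchronization (GS) sets in through
on-off intermittency in coupled piecewise linear time-delay systems subject to
additive and parametric noise of any positive intensity. The proof applies to
the full nonlinear equations, to every delay, and to both error feedback and
direct feedback, linear or nonlinear. GS holds exactly when the conditional
Lyapunov exponent $\lambda$ is negative. At $\lambda=0$, the mean number of
laminar phases longer than $L$ in a record of length $t$ is asymptotic to
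$(2/\pi)\sqrt{t/L}$. This is the $-3/2$ law, with a constant that does not
depend on the delays, the coupling, the noise or the detection threshold
$\epsilon$. For small $\lambda>0$ we obtain the exact cutoff of this law and show
that the probability of synchronization is asymptotically
$\epsilon^{2\lambda/s^2}$, where $s^2$ is the variance rate of the logarithmic
growth of perturbations. Broad range and narrow range transitions therefore
follow the same curve. We also prove that the transition exists for both linear
couplings in certain ranges of parameters.
\end{abstract}

\maketitle

\section{Introduction}

A chaotic oscillator driven by another one may forget its initial state without
reproducing the motion of the drive. This is generalized synchronization (GS)
\cite{rulkov}. It is detected by feeding the same input to a second copy of the
response, the auxiliary system, and testing whether the two copies converge
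\cite{abarbanel}. Just below the threshold, the copies stay close during long
laminar phases separated by bursts, a regime known as intermittent generalized
synchronization (IGS) \cite{hramov}.

In low-dimensional systems, such on-off intermittency is explained by treating
the logarithm of the difference as a random walk with a barrier
\cite{fujisaka,yu,heagy}. This picture predicts a $-3/2$ law for the laminar
lengths \cite{heagy}, an exponential cutoff away from the threshold \cite{ding},
and a power law for the amplitudes \cite{pikovsky}. Intermittency at zero
Lyapunov exponent has been established rigorously for stochastic flows on
compact manifolds \cite{baxendale} and for random maps of the interval and the
circle \cite{gharaei,goverse}.

For time-delay systems the phase space is infinite dimensional, and the evidence
known to us is numerical. Senthilkumar and Lakshmanan \cite{source} observed IGS
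and the $-3/2$ law in a piecewise linear model with four coupling
configurations. They found a broad transition for error feedback and a narrow
one for direct feedback. Their Krasovskii-Lyapunov condition is only sufficient,
and for direct feedback it is violated at the parameters that they simulated.
Other numerical studies of intermittency near GS in delay systems include
Refs.~\cite{zhan,moskalenko}. It is not obvious that the one-dimensional picture
should apply. B\"unner and Just \cite{bunner} measured laminar exponents falling
from $1.50$ to $1.27$ as the delay of coupled Mackey-Glass systems increased,
and Szendro and L\'opez \cite{szendro} found at large delay the critical behavior
of a spatially extended system.

In this paper, we prove the intermittency route for the four systems of
Ref.~\cite{source} in the presence of noise, which may be arbitrarily weak. We
determine the laminar length distribution and the probability of synchronization
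near the threshold, including their constants. To our knowledge this is the first
proof of these laws for a delay equation. Their functional forms are those
predicted in Refs.~\cite{heagy,ding,pikovsky}. The main step is an exact
reduction of the nonlinear difference dynamics to a random map of an interval. It
combines an idea of an der Heiden and Walther \cite{heiden}, that a flat piece of
the nonlinearity erases the memory of a delay equation, with the splitting method
for Markov chains \cite{nummelin}. We analyze the map by moment and drift
methods in the spirit of Refs.~\cite{baxendale,lamperti}. The noise is essential
to the proof, and we make no claim about the strictly deterministic equations.

The paper is arranged as follows. Section~\ref{sec:model} gives the model and
the results. In Sec.~\ref{sec:red} we construct the random map and obtain the
stability condition. The intermittency laws are proved in Sec.~\ref{sec:igs}, and
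the existence of the transition in Sec.~\ref{sec:exist}. Section~\ref{sec:concl}
summarizes the results. Two technical lemmas are proved in the appendices.

\section{Intermittency transition to GS for error feedback and direct feedback
couplings}\label{sec:model}

\subsection{The coupled systems}

Let $f$ be continuous and piecewise linear, with finitely many break points, and
let $f(x)=0$ for $|x|\ge r$. The main example is the function of Lu and He
\cite{luhe} used in Ref.~\cite{source},
\begin{equation}\label{eq:f}
f(x)=\begin{cases}x,&|x|\le0.8,\\
\operatorname{sgn}(x)\,(2-1.5|x|),&0.8<|x|\le4/3,\\
0,&|x|>4/3.\end{cases}
\end{equation}
The drive $x_1$, the response $x_2$ and the auxiliary system $x_3$ obey
\begin{subequations}\label{eq:sys}
\begin{align}
dx_1&=[-ax_1+b_1f(x_1(t-\tau_1))]\,dt+\sigma_1dW_1,\\
dx_j&=[-ax_j+b_2(1+\sigma_3U(t))f(x_j(t-\tau_2))+b_3H_j]\,dt+\sigma_2dW_2,
\quad j=2,3.
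\end{align}
\end{subequations}
The coupling $H_j$ is one of
\begin{equation}\label{eq:H}
x_1-x_j,\qquad x_1,\qquad f(x_1(t-\tau_2))-f(x_j(t-\tau_2)),\qquad
f(x_1(t-\tau_2)).
\end{equation}
These are linear error, linear direct, nonlinear error and nonlinear direct
feedback, respectively.

Here $W_1,W_2$ are independent Wiener processes. The gain fluctuation $U(t)$ is
constant on each cell $[kh,(k+1)h)$, where $0<h\le\tau_2/2$. Its values are
uniform on $[-1,1]$ and independent of each other and of $W_1,W_2$. The response
and the auxiliary system receive the same $W_2$ and $U$. We take
$a,b_2,\tau_1,\tau_2,\sigma_1,\sigma_2>0$, $0<\sigma_3<1$ and $b_3\ge0$. Setting
the three $\sigma_i$ to zero gives the equations of Ref.~\cite{source}.

The difference $\Delta=x_3-x_2$ and its linearization $\delta$ satisfy
\begin{align}
\dot\Delta&=-\tilde a\Delta+\beta(t)\,[f(x_2+\Delta)-f(x_2)](t-\tau_2),
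\label{eq:diff}\\
\dot\delta&=-\tilde a\delta+\beta(t)f'(x_2(t-\tau_2))\,\delta(t-\tau_2).
\label{eq:lin}
\end{align}
Here $\tilde a=a+b_3$ for linear error feedback and $\tilde a=a$ otherwise. The
gain is $\beta=b_2(1+\sigma_3U)-b_3$ for nonlinear error feedback and
$\beta=b_2(1+\sigma_3U)$ otherwise. At a break point, $f'$ is the right
derivative.

We fix continuous initial histories with $\Delta(0)\ne0$, and give $\delta$ the
constant history $1$. The coupling strength $b_3$ ranges over a compact interval
$B$, with all other parameters fixed. Constants $C,c>0$ may change from line to
line and are uniform in $b_3\in B$. Since $f$ is bounded, Eq.~(\ref{eq:diff})
gives a constant $D\ge1$ with $|\Delta(t)|\le D$ for all $t$.

\subsection{Laws of the transition}

Following Ref.~\cite{abarbanel}, we say that GS holds if $\Delta(t)\to0$ almost
surely. A \emph{laminar phase} is a maximal interval on which
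$|\Delta|<\epsilon$, and the remaining times are \emph{burst} times. Let $N(t,L)$
be the mean number of laminar phases that are longer than $L$ and end by time
$t$. The \emph{probability of synchronization} \cite{zhao,source} is
\begin{equation}
\Phi(t,\epsilon)=\frac1t\int_0^t\PP(|\Delta(v)|<\epsilon)\,dv .
\end{equation}
The symbol $\sim$ means that the ratio of the two sides tends to one.

\begin{theorem}\label{th1}
There are numbers $\lambda(b_3)$ and $s(b_3)$, independent of the initial
histories, with the following property. As $t\to\infty$ through multiples of $h$,
$t^{-1}\ln|\delta(t)|\to\lambda$ almost surely, and
$t^{-1/2}(\ln|\delta(t)|-\lambda t)$ tends in law to a centered Gaussian of
variance $s^2$. The function $\lambda(b_3)$ is continuous. If $\lambda<0$, then
$\Delta\to0$ exponentially, almost surely. If $\lambda\ge0$, then $s>0$ and
$\PP(\Delta\to0)=0$.
\end{theorem}

Thus, whenever GS fails at one coupling strength and holds at another, there is a
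point between them with $\lambda=0$. Our main result describes the dynamics at
and near any such point.

\begin{theorem}\label{th2}
There is $\epsilon_0>0$ such that the following hold for each of the couplings
(\ref{eq:H}).

(a) Let $\lambda=0$ and $0<\epsilon\le\epsilon_0$. Bursts recur forever almost
surely, $1-\Phi(t,\epsilon)=O(t^{-1/2})$, and
\begin{equation}\label{eq:lawa}
N(t,L)\sim\frac2\pi\sqrt{\frac tL}\qquad\text{as }L\to\infty,\ t/L\to\infty .
\end{equation}

(b) Fix $0<\epsilon\le\epsilon_0$, and let $b_3$ vary in $B$ so that
$\lambda\to0^+$. If $\lambda^2t\to\infty$ and $L\to\infty$ with $\lambda^2L$
bounded, then
\begin{equation}\label{eq:lawb}
N(t,L)\sim\frac{\lambda t}{s\sqrt{2\pi}}\int_L^\infty
v^{-3/2}e^{-\lambda^2v/(2s^2)}\,dv .
\end{equation}

(c) If $\lambda\to0^+$, $\lambda^2t\to\infty$ and $\epsilon\to0$ with
$\lambda\ln(1/\epsilon)$ bounded, then
\begin{equation}\label{eq:lawc}
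1-\Phi(t,\epsilon)\sim1-\epsilon^{2\lambda/s^2}.
\end{equation}
\end{theorem}

By Eq.~(\ref{eq:lawa}), a histogram of long laminar phases on logarithmic bins
follows the density $\Lambda(L)=\pi^{-1}t^{1/2}L^{-3/2}$ in the mean. The exponent
is $3/2$ for every fixed delay, however large. Any modulation with the period of
the delay, such as that seen in Refs.~\cite{source,zhan}, averages out in these
bins.

Equation~(\ref{eq:lawc}) gives a quantitative meaning to broad range and narrow
range transitions. For all four couplings, $\Phi$ approaches $e^{-w}$ with
$w=2\lambda s^{-2}\ln(1/\epsilon)$. The couplings differ only in how
$\lambda/s^2$ depends on $b_3$. If, for example,
$\lambda/s^2\sim\chi\,(b_c-b_3)$ with $\chi>0$ near a critical point $b_c$, then
$\Phi$ rises from $\phi_1$ to $\phi_2$ over a range of $b_3$ of asymptotic width
$\ln(\phi_2/\phi_1)/[2\chi\ln(1/\epsilon)]$.

\section{Reduction to a random map and the condition for GS}\label{sec:red}

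\subsection{Regeneration}

Suppose that $x_1>r$ and $x_2>r+D$ during a time longer than both delays. Then
all the delayed terms vanish, and the whole history of $\Delta$ is replaced by
its current value. The additive noise makes this happen repeatedly.

\begin{lemma}\label{lem1}
On an enlarged probability space there are times $t_0<t_1<\cdots$, all multiples
of $h$, and independent identically distributed random elements
$\omega_0,\omega_1,\dots$, independent of $(t_0,\Delta(t_0),\delta(t_0))$, with
these properties.

(i) The length $T_n=t_{n+1}-t_n$ of the $n$th cycle, and the path of
$\delta/\delta(t_n)$ on it, are functions of $\omega_n$. The path of $\Delta$ on
the cycle is a function of $\omega_n$ and $\Delta_n=\Delta(t_n)$.

(ii) The times $t_0$ and $T_n$ have exponential tails, uniformly in $b_3\in B$.

(iii) There is $\ell>0$ such that, for every $k\ge1$, with probability at least
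$c_k>0$ the cycle has length $3k\ell$ and is \emph{free}. This means that $\Delta$
and $\delta$ decay at the rate $\tilde a$ throughout it.
\end{lemma}

The proof is in Appendix~\ref{appA}. It follows that, with no approximation,
\begin{equation}
\Delta_{n+1}=F_n(\Delta_n),\qquad\delta(t_{n+1})=A_n\delta(t_n),
\end{equation}
where the triples $(T_n,F_n,A_n)$ are independent copies of one triple $(T,F,A)$.
Put $\xi(z)=\ln|F(z)/z|$ and $\xi=\ln|A|$. Let $\Delta^z(v)$ be the difference at
time $v$ after the start of a cycle that begins with the value $z$.

\begin{lemma}\label{lem2}
There are $K\ge1$, $\alpha_0>0$ and $0<\alpha\le\alpha_0/(8K)$ such that, for
$0<|z|\le D$, one has $|\Delta^z(v)|\le e^{Kv}|z|$ and
\begin{gather}
\E\Big[e^{\alpha_0T}+e^{\alpha_0|\xi|}+e^{\alpha_0|\xi(z)|}
+\int_0^T|\Delta^z(v)/z|^{-\alpha_0}dv\Big]\le C,\label{eq:mom}\\
\big(\E|\xi(z)-\xi|^2\big)^{1/2}\le C|z|^{2\alpha}.\label{eq:close}
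\end{gather}
Also $\E\exp(\alpha_0|\ln|\Delta_0||)\le C$.
\end{lemma}

The proof is in Appendix~\ref{appB}. Define
\begin{equation}
m=\E T,\qquad\lambda=\frac{\E\xi}{m},\qquad s^2=\frac{\E(\xi-\lambda T)^2}{m},
\qquad M(\theta,\kappa)=\E e^{\theta\xi-\kappa T}.
\end{equation}
On a free cycle $\xi=-\tilde aT$. Hence $c\le s\le C$ whenever $\lambda\ge0$.

Let $d(z)=\E[\xi(z)-\xi]$, so that $|d(z)|\le C|z|^{2\alpha}$. Apply the mean
value theorem to $e^{\theta\xi(z)}-e^{\theta\xi}$, and then the Cauchy-Schwarz
inequality with Lemma~\ref{lem2}. For $|\theta|\le\alpha$ and $0\le\kappa\le1$
this gives
\begin{equation}\label{eq:step}
\E\big[e^{-\kappa T}|F(z)|^\theta\big]=|z|^\theta\Big[M(\theta,\kappa)
+\theta d(z)+O\big(|\theta|(|\theta|+\kappa)|z|^{2\alpha}\big)\Big].
\end{equation}

\subsection{Stability condition}

We now prove Theorem~\ref{th1}. The two limit laws and the continuity of
$\lambda$ are established in Appendix~\ref{appB}.

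Suppose that $\lambda<0$. Then $M(\theta,0)<1$ for a small $\theta>0$. By
Eq.~(\ref{eq:step}), there are $q<1$ and $\epsilon_1>0$ with
$\E|F(z)|^\theta\le q|z|^\theta$ for $|z|\le\epsilon_1$. So
$q^{-n}|\Delta_n|^\theta$ is a nonnegative supermartingale until $|\Delta_n|$
exceeds $\epsilon_1$. Starting from $|z|\le2^{-1/\theta}\epsilon_1$, this never
happens with probability at least $1/2$, and $\Delta_n$ then decays
geometrically. One long free cycle brings any $z$ into this starting range, so
geometric decay eventually occurs almost surely. Since $t_n\sim mn$ and
$T_n=O(\ln n)$, the bound $|\Delta^z(v)|\le e^{Kv}|z|$ extends the decay to all
times.

Suppose that $\lambda>0$. Then $M(-\theta,0)<1$ for a small $\theta>0$, and
Eq.~(\ref{eq:step}) gives $\E|F(z)|^{-\theta}\le q|z|^{-\theta}+C$ for all $z$,
with $q<1$. Thus $\E|\Delta_n|^{-\theta}$ is bounded, and Fatou's lemma gives
$\PP(\Delta_n\to0)=0$.

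The case $\lambda=0$ follows from the recurrence of bursts, proved in
Sec.~\ref{sec:wait}.

\section{Characterization of IGS}\label{sec:igs}

In this section $\lambda\ge0$ is small. We observe the system at a random time
with an exponential law of small rate $\gamma$, and return to a fixed time at the
end. All terms $o(1)$ refer to the limit $\lambda,\theta,\kappa,\gamma\to0$.

\subsection{Moments of the difference}

Let $\vartheta_\kappa$ be the positive root of
$\lambda\vartheta+s^2\vartheta^2/2=\kappa$, and put
\begin{equation}\label{eq:rho}
\vartheta_\kappa=\frac{\sqrt{\lambda^2+2s^2\kappa}-\lambda}{s^2},\qquad
\rho=\vartheta_\gamma+\frac{2\lambda}{s^2}=\frac{2\gamma}{s^2\vartheta_\gamma}.
\end{equation}
Then $c\rho\le\lambda+\sqrt\gamma\le C\rho$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
M(\theta,\kappa)-1=m\big(\lambda\theta+\tfrac12s^2\theta^2-\kappa\big)
+o(\theta^2+\kappa).
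\end{equation}
Since $\vartheta_\kappa^2\le C\kappa$, the equation $M(\theta,\kappa)=1$ has a
root $\theta_\kappa\sim\vartheta_\kappa$. Define
\begin{equation}
G[\varphi]=\gamma m\sum_{n\ge0}\E\big[e^{-\gamma t_n}\varphi(\Delta_n)\big],
\qquad g(\theta)=G\big[|z|^\theta\big].
\end{equation}
Note that $G[1]\le C$, because $t_n\ge nh$.

\begin{lemma}\label{lem3}
One has $g(\alpha)\le C\rho$. If $\theta\to0$ with $\theta\ge2\vartheta_\gamma$,
then $g(\theta)\sim\rho/(\theta+\rho)$.
\end{lemma}

\emph{Proof.} Write $y=-\ln|z|$. Let $\varphi(u)=u+(e^{-\alpha u}-1)/\alpha$ for
$u\ge0$ and $\varphi(u)=0$ for $u\le0$. This function is convex, and
$0\le\varphi'\le1$. For a large constant $y_*$, put $V(z)=\varphi(y-y_*)$. We claim
that
\begin{equation}\label{eq:drift}
\E V(F(z))-V(z)\ge c|z|^\alpha-C\lambda .
\end{equation}

Let $u=y-y_*>0$. The tangent line to $\varphi$ at $u$ contributes
$-\varphi'(u)\E\xi(z)\ge-m\lambda-Ce^{-2\alpha y}$ to the left side. The remainder
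is nonnegative by convexity. On a free cycle of length $3\ell$ it is at least
$ce^{-\alpha u}$, with $c$ independent of $y_*$. Choosing $y_*$ large absorbs the
term $Ce^{-2\alpha y}$ and proves the claim for $y>y_*$. If $y\le y_*$, then
$V(z)=0$, and a long free cycle gives $\E V(F(z))\ge c$. So
Eq.~(\ref{eq:drift}) holds in both cases.

Inserting the factor $e^{-\gamma T}$ lowers $\E V(F(z))$ by at most
$C\gamma(1+V(z))$. Summing Eq.~(\ref{eq:drift}) over the cycles with the weights
$\gamma me^{-\gamma t_n}$, we obtain
\[
g(\alpha)\le C\big(\lambda+\gamma+\gamma G[V]\big).
\]
Now $y\ge-\ln D$ and $\E\xi(z)=m\lambda+d(z)$ with $\lambda\ge0$. Therefore
$\E(y-\xi(z))^2\le y^2+C$, and so $\E V(\Delta_n)\le C\sqrt{n+1}$. This gives
$G[V]\le C\gamma^{-1/2}$, and hence $g(\alpha)\le C\rho$.

For the second statement, sum Eq.~(\ref{eq:step}) with $\kappa=\gamma$ in the same
way. Use $|z|^\theta d(z)=d(z)+O(\theta|z|^\alpha)$ and the bound just proved. The
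result is
\begin{equation}\label{eq:res}
[1-M(\theta,\gamma)]\,g(\theta)=\gamma m\,(1+o(1))+\theta G[d]+o(\theta\rho).
\end{equation}
At $\theta=\theta_\gamma$ the left side vanishes. By Eq.~(\ref{eq:rho}), this
determines $G[d]\sim-ms^2\rho/2$. For $\theta\ge2\vartheta_\gamma$, the right side
of Eq.~(\ref{eq:res}) is therefore asymptotic to
$-\frac12ms^2\rho\,(\theta-\vartheta_\gamma)$. By Eq.~(\ref{eq:taylor}),
\[
M(\theta,\gamma)-1\sim\tfrac12ms^2(\theta-\vartheta_\gamma)(\theta+\rho).
\]
Division completes the proof. \hfill$\square$

\subsection{Waiting time for a burst}\label{sec:wait}

The convexity of the exponential and the free cycles give
$M(\alpha,0)\ge1+\alpha m\lambda+c$. By Eq.~(\ref{eq:step}), we can thus fix
$\epsilon_0>0$ so that, for small $\kappa$,
\begin{equation}\label{eq:sub}
\E\big[e^{-\kappa T}|F(z)|^\alpha\big]\ge(1+c)|z|^\alpha
\qquad(|z|\le\epsilon_0).
\end{equation}
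Fix $\epsilon\le\epsilon_0$. In this subsection and the next, constants may depend
on $\epsilon$.

A cycle starting from $z$ can contain a burst only if $e^{KT}|z|\ge\epsilon$,
which has probability at most $C|z|^{8\alpha}$. Hence, by the Cauchy-Schwarz
inequality,
\begin{equation}\label{eq:burst}
\E\big[1+T+|\ln|F(z)||\ ;\ \text{the cycle contains a burst}\big]\le C|z|^\alpha .
\end{equation}

\begin{lemma}\label{lem4}
Start a cycle at time zero from the value $z$, and let $R$ be the first burst
time. With $\theta=\theta_\kappa$, and uniformly in $0<|z|\le D$,
\begin{equation}
u(z):=\E e^{-\kappa R}=(1+O(\theta))\,|z|^\theta .
\end{equation}
\end{lemma}

\emph{Proof.} If $|z|\ge\epsilon$, then $R=0$ and the claim is clear. Otherwise
let $\nu=\min\{n:R\le t_{n+1}\}$ and
\[
\Gamma=\E\sum_{n\le\nu}e^{-\kappa t_n}|\Delta_n|^\alpha .
\]
The event $\{n\le\nu\}$ is independent of $\omega_n$, and on it
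$|\Delta_n|<\epsilon$. Terms evaluated at $\nu=\infty$ are read as zero. Summing
Eq.~(\ref{eq:sub}) over $n\le\nu$ gives
\[
c\,\Gamma\le\E\big[e^{-\kappa t_{\nu+1}}|\Delta_{\nu+1}|^\alpha\big]
\le D^\alpha u(z).
\]
Summing Eq.~(\ref{eq:step}), with $M(\theta,\kappa)=1$, gives
\[
\E\big[e^{-\kappa t_{\nu+1}}|\Delta_{\nu+1}|^\theta\big]=|z|^\theta+O(\theta\Gamma).
\]
Since $\kappa\le C\theta$, we also have
\[
\big|e^{-\kappa R}-e^{-\kappa t_{\nu+1}}|\Delta_{\nu+1}|^\theta\big|
\le C\theta e^{-\kappa t_\nu}\big(T_\nu+|\ln|\Delta_{\nu+1}||\big).
\]
By Eq.~(\ref{eq:burst}), the right side has mean $O(\theta\Gamma)$. Combining the
three displays yields $u(z)=|z|^\theta+O(\theta u(z))$. \hfill$\square$

At $\lambda=0$, letting $\kappa\to0$ shows that $R<\infty$ almost surely from
every $z\neq0$. Thus bursts recur forever, which completes the proof of
Theorem~\ref{th1}. Moreover, Eq.~(\ref{eq:burst}) and Lemma~\ref{lem3} give
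\begin{equation}\label{eq:frac}
\gamma\int_0^\infty e^{-\gamma t}\,\PP(|\Delta(t)|\ge\epsilon)\,dt
\le C(g(\alpha)+\gamma)\le C\rho .
\end{equation}
Taking $\lambda=0$ and $\gamma=1/t$ proves $1-\Phi(t,\epsilon)=O(t^{-1/2})$.

\subsection{Distribution of laminar phases}

Let $R(t)$ be the waiting time from $t$ until the next burst. Take
$\kappa=p+\gamma$ with $p\to0$ and $\gamma/p\to0$. We compute
\[
Q=\gamma\int_0^\infty e^{-\gamma t}\,\E e^{-\kappa R(t)}\,dt
\]
in two ways.

First we decompose time into cycles. If cycle $n$ contains no burst, then
$R(t)=t_{n+1}-t+R(t_{n+1})$ on it. Put $\theta=\theta_\kappa$. By
Lemmas~\ref{lem2} and \ref{lem4} and Eq.~(\ref{eq:burst}), the integral of
$e^{-\gamma t-\kappa R(t)}$ over the cycle has conditional mean
\[
e^{-\gamma t_n}\big[(1+O(\theta))\,m|\Delta_n|^\theta+O(|\Delta_n|^\alpha)\big]
\]
given $t_n$ and $\Delta_n$. The interval $[0,t_0]$ contributes $O(\gamma)$ to $Q$.
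Thus $Q=(1+O(\theta))g(\theta)+O(\rho)$. The function $\vartheta_\kappa$ is
increasing and concave in $\kappa$, and $\vartheta_\kappa/\sqrt\kappa$ is
nondecreasing. Hence $\theta\sim\vartheta_p$ and
$\theta/\vartheta_\gamma\to\infty$. Lemma~\ref{lem3} now gives
$Q\sim\rho/(\rho+\vartheta_p)$.

Next we decompose time into laminar phases. Burst times contribute $O(\rho)=o(Q)$,
by Eq.~(\ref{eq:frac}). A laminar phase of length $L'$ that ends at time $t'$
contributes $\gamma e^{-\gamma t'}\int_0^{L'}e^{-pv}dv$. Writing
$n_\gamma(L)=\int_0^\infty e^{-\gamma t}\,d_tN(t,L)$, we conclude that
\begin{equation}\label{eq:master}
\gamma\int_0^\infty e^{-pv}\,n_\gamma(v)\,dv\sim\frac{\rho}{\rho+\vartheta_p}.
\end{equation}

To invert this relation we use the extended continuity theorem
\cite[Sec.~XIII.1]{feller}. It says that if the Laplace transforms of measures on
$[0,\infty)$ converge at all positive arguments, then their distribution
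functions converge at the continuity points of the limit. If the measures have
nonincreasing densities and the limit has a continuous density, then the densities
converge as well, by taking difference quotients. Note that $N(t,L)$ is
nondecreasing in $t$ and nonincreasing in $L$. Set $p=p'/L$ and $\gamma=q/t$, with
$p',q>0$ fixed.

\emph{Part (a).} For $\lambda=0$ the right side of Eq.~(\ref{eq:master}) is
asymptotic to $\sqrt{\gamma/p}$. So the Laplace transform of
$u\mapsto\sqrt{\gamma L}\,n_\gamma(Lu)$ tends to $p'^{-1/2}$, which is the
transform of $(\pi u)^{-1/2}$. Taking $u=1$ gives
\[
\sqrt{L/t}\int_0^\infty e^{-qv}\,d_vN(vt,L)\to(\pi q)^{-1/2}.
\]
The limit is the Laplace-Stieltjes transform of $(2/\pi)\sqrt v$. Taking $v=1$
proves Eq.~(\ref{eq:lawa}).

\emph{Part (b).} Here $\vartheta_\gamma\le\gamma/\lambda=o(\lambda)$. Thus
$\rho\sim2\lambda/s^2$, and the right side of Eq.~(\ref{eq:master}) is asymptotic
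to $\lambda\vartheta_p/p$. It suffices to consider subsequences along which
$\lambda\sqrt L/s\to\mu\in[0,\infty)$. The transform of
$u\mapsto\gamma s\sqrt L\,n_\gamma(Lu)/\lambda$ then tends to
$(\sqrt{\mu^2+2p'}-\mu)/p'$. This is the transform of
\[
\psi(u)=\frac1{\sqrt{2\pi}}\int_u^\infty v^{-3/2}e^{-\mu^2v/2}\,dv .
\]
Therefore $n_\gamma(L)\sim q^{-1}\lambda t\,\psi(1)/(s\sqrt L)$. Since $q^{-1}$ is
the Laplace-Stieltjes transform of $v$, we obtain
$N(t,L)\sim\lambda t\,\psi(1)/(s\sqrt L)$. This is Eq.~(\ref{eq:lawb}).

\subsection{Probability of synchronization}

It remains to prove part (c). Lemma~\ref{lem2} gives
\[
\E\int_0^Te^{-\gamma v}|\Delta^z(v)|^\theta dv=m|z|^\theta(1+O(\theta+\gamma)).
\]
Summing over cycles and using Lemma~\ref{lem3}, we get
\begin{equation}\label{eq:amp}
\gamma\int_0^\infty e^{-\gamma t}\,\E|\Delta(t)|^\theta dt\sim\frac\rho{\theta+\rho}
\qquad(\theta\ge2\vartheta_\gamma).
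\end{equation}
Put $Y=\ln(1/\epsilon)$, $\theta=p'/Y$, $\gamma=q/t$ and $w=2\lambda Y/s^2$. The
condition on $\theta$ holds eventually, because $\vartheta_\gamma=o(\lambda)$ and
$\lambda Y$ is bounded. Pass to a subsequence along which $w\to w_*$.

Consider the law of $-Y^{-1}\ln|\Delta|$ at the exponential time, divided by $w$.
The lower end of its support is at least $-Y^{-1}\ln D$, which tends to zero. By
Eq.~(\ref{eq:amp}), its Laplace transform tends to $1/(p'+w_*)$. Its mass up to
the point $1$ therefore tends to $\int_0^1e^{-w_*u}du$. In other words,
\[
\gamma\int_0^\infty e^{-\gamma v}\,\PP(|\Delta(v)|\ge\epsilon)\,dv\sim1-e^{-w}.
\]
The function $t\,(1-\Phi(t,\epsilon))$ is nondecreasing in $t$. The same inversion
in $q$ as in part (b) gives Eq.~(\ref{eq:lawc}), and Theorem~\ref{th2} is proved.

\section{Existence of the transition for linear error feedback and linear direct
feedback}\label{sec:exist}

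Theorem~\ref{th2} applies at every zero of $\lambda$. We now show that zeros
exist. We treat the function (\ref{eq:f}) with strong noise, and its positive half
with noise of any intensity.

\begin{theorem}\label{th3}
Fix $b_1,\tau_1,\tau_2,h,\sigma_1,\sigma_3$. Suppose that either

(i) $f$ is given by Eq.~(\ref{eq:f}) for $x\ge0$ and vanishes for $x<0$, and
$\sigma_2>0$ is fixed; or

(ii) $f$ is given by Eq.~(\ref{eq:f}) and $\sigma_2=\sqrt{b_2}$.

If $b_2$ is large enough and $0<a\le b_2^{-2}$, then $\lambda(0)>0$. For both
linear couplings, $\lambda(b_3)<0$ for all large $b_3$. Hence there is $b_c>0$
with $\lambda(b_c)=0$ and $\lambda>0$ on $[0,b_c)$.
\end{theorem}

The last statement follows from the first two and the continuity of $\lambda$. In
the proof we write $\tau=\tau_2$.

\subsection{Strong coupling}

For linear error feedback, Halanay's inequality \cite{halanay} gives exponential
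decay of $\delta$ as soon as $a+b_3>1.5\,b_2(1+\sigma_3)$. This is the sufficient
condition of Ref.~\cite{source}, with the largest value of the gain.

For linear direct feedback, let $\Theta(t)$ be the time that $x_2$ spends in
$[-r,r]$ during $[-\tau,t]$. Gronwall's inequality, applied to $e^{at}\delta$,
gives $\ln|\delta(t)|\le-at+C\Theta(t)$. Let $\tau'=\min(\tau_1,\tau_2)$. The
increments of $W_1$ on $[t-\tau',t]$ enter $x_2(t)$ only through the additive
Gaussian term
\[
b_3\sigma_1\int_{t-\tau'}^t(t-v)e^{-a(t-v)}dW_1(v).
\]
So $x_2(t)$ has density at most $C/b_3$ for $t\ge\tau'$. These constants do not
depend on $b_3$. By Eq.~(\ref{eq:unif}) below, $\lambda\le-a+C/b_3$, which is
negative for large $b_3$.

\subsection{Zero coupling}

Let $b_3=0$. In this subsection, constants are independent of $a\le1$ and
$b_2\ge1$. Let $J$ be $[0,4/3]$ in case (i) and $[-4/3,4/3]$ in case (ii). Let
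$v_1$ be the first time with $x_2\in J$, and let $v_{j+1}$ be the first such time
not earlier than $v_j+3\tau$. Put
\[
\eta_k=ah+\ln|\delta((k+1)h)/\delta(kh)| .
\]
We compare the losses and the gains in $\sum\eta_k$ with the damping.

\emph{Losses.} One has $\eta_k=0$ unless $x_2(t-\tau)\in J$ for some $t$ in cell
$k$. At most $3\tau/h+2$ such cells arise from each interval $[v_j,v_{j+1})$. By
Eq.~(\ref{eq:anti}) below, $\PP(\eta_k<-u\mid\text{past})\le Ce^{-u}$.

\emph{Escape.} Given the past at $v=v_j$, with probability at least $c$ the
response stays outside $J$ on $[v+2\tau,v+3\tau]$, and above $J$ in case (i). In
case (i) the delayed force is nonnegative. So $x_2$ dominates an
Ornstein-Uhlenbeck process started in $J$, and the claim follows.

In case (ii), add to $W_2$ on $[v+\tau,v+3\tau]$ a large constant drift with the
sign of $x_2(v+\tau)$. On each of the two delay intervals in $[v,v+2\tau]$, the
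response is conditionally Gaussian. Its density at time $u$ after the start of
the interval is at most $C/(\sigma_2\sqrt u)$, whatever the drift. The mean time
spent in $J$ is thus at most $C/\sigma_2$. So the total delayed force on
$[v+\tau,v+3\tau]$ has mean at most $Cb_2/\sigma_2=C\sigma_2$. A sufficiently large
drift, chosen independently of $b_2$, therefore produces the escape with
probability at least $1/2$. Girsanov's theorem gives probability at least $c$
without the drift.

\emph{Gains.} After an escape, put $v=v_{j+1}$. Then $|x_2(v)|=4/3$, and the
delayed terms vanish on $[v,v+\tau]$. Choose multiples of $h$, namely
$t'\in[v+\tau/2,v+\tau]$ and $t''\in[v+3\tau/2,v+2\tau]$. The sum of the $\eta_k$
between these times is $\ln|1+e^{a\tau}I|$, where
\[
I=\int_v^{t''-\tau}\beta(u+\tau)f'(x_2(u))\,du .
\]
In case (i), with probability at least $c$, one has $x_2>0.8$ on $[v,v+\tau]$ and
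$x_2<4/3$ on $[v+\tau/4,v+\tau/2]$. Then $|I|\ge cb_2$.

In case (ii), condition on $U$ and apply It\^o's formula to a primitive of $f$,
which is bounded, on each interval where $\beta(u+\tau)$ is constant. This gives
\[
I=-\frac2{\sigma_2}\int_v^{t''-\tau}\beta(u+\tau)f(x_2)\,dW_2+O(b_2/\sigma_2^2).
\]
By Gaussian density bounds and the Markov property, $\int f(x_2)^2du$ has mean at
least $c/\sigma_2$ and second moment at most $C/\sigma_2^2$. The martingale term in
$I$ thus has second moment at least $c\sqrt{b_2}$. By Burkholder's inequality, its
fourth moment is at most $Cb_2$. The Paley-Zygmund inequality gives
$|I|\ge cb_2^{1/4}$ with probability at least $c$, for large $b_2$.

In both cases, a gain of at least $\frac14\ln b_2-C$ occurs with conditional
probability at least $c$. The intervals $[t',t'']$ for different $j$ are disjoint.

\emph{Damping.} The delayed force vanishes between $v_j+4\tau$ and $v_{j+1}$, and
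$|x_2(v_j+4\tau)|$ has conditional mean at most $Cb_2$. The Ornstein-Uhlenbeck
process reaches $0\in J$ from $x$ in the mean time
\[
\frac2{\sigma_2^2}\int_0^{|x|}e^{au^2/\sigma_2^2}\int_u^\infty
e^{-ay^2/\sigma_2^2}\,dy\,du\le\frac{\sqrt\pi\,|x|}{\sigma_2\sqrt a}.
\]
So $v_{j+1}-v_j$ has conditional mean at most $Cb_2/\sqrt a$. For fixed parameters
its conditional second moment is also bounded.

Let $\hat v_n$ be the first multiple of $h$ after $v_n$. The strong law for
martingales now gives $\limsup\hat v_n/n\le Cb_2/\sqrt a$ and
\[
\liminf_{n\to\infty}\frac1n\ln|\delta(\hat v_n)|\ge c\ln b_2-C-Cb_2\sqrt a .
\]
The right side is positive for large $b_2$ and $a\le b_2^{-2}$. Hence
$\lambda(0)>0$, and Theorem~\ref{th3} is proved.

\section{Conclusion}\label{sec:concl}

We have shown that, in the noisy piecewise linear time-delay systems
(\ref{eq:sys}), every transition to GS passes through on-off intermittency. The
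condition $\lambda<0$ is necessary and sufficient for GS under all four couplings.
At the threshold, the laminar phases obey the $-3/2$ law with a universal
constant. Near the threshold, their distribution and the probability of
synchronization depend on the system only through $\lambda$ and $s$. Error
feedback and direct feedback thus obey the same laws, and the breadth of the
transition is set by the variation of $\lambda/s^2$ with the coupling strength.

The laws are asymptotic. Our error bounds are not uniform as the noise tends to
zero or the delay to infinity, so they do not say how long a record must be before
the laws become visible. We have not proved that $\lambda$ changes sign at the
particular parameter values simulated in Ref.~\cite{source}. We have also not
derived the periodic structure of the short laminar phases reported there. These
questions remain open, as does the extension to nonlinearities without a flat
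piece.

\appendix

\section{Regeneration times}\label{appA}

We prove Lemma~\ref{lem1}. Let $\ell\ge\max(\tau_1,\tau_2)$ be a multiple of $h$,
and let $\mathcal Z=\{x_1>r,\ x_2>r+D\}$. The pair $X=(x_1,x_2)$ solves a linear
stochastic equation with nondegenerate noise, plus a bounded force formed by the
delayed terms. The drift matrix is triangular with diagonal $(-a,-\tilde a)$. If
$X$ lies in $\mathcal Z$ at the times $t-\tau_1$ and $t-\tau_2$, then the force
vanishes at time $t$. So do the delayed terms in Eqs.~(\ref{eq:diff}) and
(\ref{eq:lin}).

Fix a closed disc $\mathcal O\subset\mathcal Z$. Let $k(x,y)$ be the transition
density over time $\ell$ of the linear diffusion, killed on leaving $\mathcal Z$.
The Dirichlet heat kernel of a uniformly elliptic operator with bounded
coefficients on a bounded domain has a positive lower bound on compact subsets
\cite{aronson}. Applied to a slightly larger disc, this gives $k\ge2k_0>0$ on
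$\mathcal O\times\mathcal O$, uniformly in $b_3\in B$.

Cut the time axis into trials of length $3\ell$. Call a trial \emph{armed} if $X$
stays in $\mathcal Z$ during its second third and ends that third at a point
$x\in\mathcal O$. Suppose that $X$ also stays in $\mathcal Z$ during the last third
and ends at $y\in\mathcal O$. Then toss an auxiliary coin, and declare the trial
successful with probability $k_0/k(x,y)$. Let the $t_n$ be the ends of the
successful trials.

Condition on the history up to the last third of an armed trial. The probability
of success with endpoint in $dy$ is then $k_0\,dy$. Thus $X(t_n)$ is uniform on
$\mathcal O$ and independent of the history up to $t_n-\ell$. On $[t_n-\ell,t_n]$
both $\Delta$ and $\delta$ decay freely. After $t_n$, every delayed term that
refers to a time before $t_n$ is zero. Let $\omega_n$ consist of $T_n$ and the path
of $(X,U)$ on $[t_n,t_{n+1}-\ell]$, shifted to start at time zero. These elements
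have the stated independence, and (i) holds.

To prove (ii), let $\mathcal V=C_1|x_1|+|x_2|$, with $C_1$ large. Over one trial,
$\E\mathcal V_{\rm end}\le q\mathcal V_{\rm start}+C$ with $q<1$, whatever the
earlier history. Fix $\mathcal V_0>2C/(1-q)$. If
$\mathcal V_{\rm start}\le\mathcal V_0$, the linear diffusion is armed with
probability bounded below. Since the force is bounded, Girsanov's theorem and the
Cauchy-Schwarz inequality give the same for $X$. The trial then succeeds with
probability at least $c$. For a small $\zeta>0$, it follows in both ranges of
$\mathcal V_{\rm start}$ that
\[
\E[1+\zeta\mathcal V_{\rm end};\ \text{failure}]
\le q'(1+\zeta\mathcal V_{\rm start}),\qquad q'<1 .
\]
Iteration gives the exponential tails.

Finally, after a regeneration, $X$ remains in $\mathcal Z$ for $k$ trials and lies
in $\mathcal O$ at the end of every third with probability bounded below. Each
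coin fails with probability at least $1/2$, and an armed trial succeeds with
probability $k_0|\mathcal O|$. Requiring $k-1$ failures followed by a success
proves (iii).

\section{Estimates on one cycle}\label{appB}

We prove Lemma~\ref{lem2} and the first statements of Theorem~\ref{th1}. Start a
cycle at time zero, normalize $\delta(0)=1$, and continue the solution beyond $T$.
Let $K\ge1$ bound $|\beta|\operatorname{Lip}f$. Gronwall's inequality gives
$|\Delta^z(v)/z|\le e^{Kv}$ and $|\delta(v)|\le e^{Kv}$.

\emph{Small values.} This is the only step that needs the gain fluctuation. An
estimate of a similar kind, for a linear delay equation with multiplicative white
noise, appears in Ref.~\cite{scheutzow}. For $kh<v\le(k+1)h$,
\[
\Delta^z(v)=Z+\beta_kI,\qquad Z=e^{-\tilde a(v-kh)}\Delta^z(kh).
\]
Since $h\le\tau_2$, both $Z$ and $I$ are determined by the past at time $kh$. The
gain $\beta_k$ is independent of this past and uniform on an interval of length
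$2\sigma_3b_2$. Let $\bar\beta=\sup|\beta|$ and $0<u<1/2$. The inequality
$|Z+\beta_kI|\le u|Z|$ forces $|I|\ge|Z|/(2\bar\beta)$. It therefore confines
$\beta_k$ to an interval of length at most $4u\bar\beta$. Thus
\begin{equation}\label{eq:anti}
\PP\big(|Z+\beta_kI|\le u|Z|\ \big|\ \text{past}\big)
\le\frac{2\bar\beta}{\sigma_3b_2}\,u .
\end{equation}
The same bound holds for $\delta$. At $b_3=0$ the constant is at most $4/\sigma_3$.

Iterating over the cells gives $\E|\Delta^z(v)/z|^{-1/2}\le e^{C(1+v)}$. In
particular, $\Delta^z(v)\ne0$ almost surely. For $\alpha_0\le1/4$, the
Cauchy-Schwarz and Jensen inequalities give
\begin{equation}\label{eq:neg}
\E\big[|\Delta^z(v)/z|^{-\alpha_0};\ T\ge v\big]
\le\PP(T\ge v)^{1/2}e^{2\alpha_0C(1+v)} .
\end{equation}
For small $\alpha_0$, the right side decays exponentially in $v$. Integrate it over
$v$, and sum it over the multiples of $h$. Together with the upper bound $e^{Kv}$,
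this proves Eq.~(\ref{eq:mom}). The argument applies equally to $\delta$ and to
the initial interval $[0,t_0]$.

\emph{Linearization.} It suffices to treat small $|z|$. Put
$v_*=\ln(1/|z|)/(16K)$. The remainder $f(x+\Delta)-f(x)-f'(x)\Delta$ vanishes
unless $x$ is within $|\Delta|$ of a break point. It never exceeds
$2|\Delta|\operatorname{Lip}f$ in modulus. Let $\Theta_*$ be the time in $[0,v_*]$
that $x_2$ spends within $e^{Kv_*}|z|$ of a break point. Gronwall's inequality
gives
\[
\mathcal E:=\sup_{v\le v_*}|\Delta^z(v)/z-\delta(v)|\le2Ke^{2Kv_*}\Theta_* .
\]
The increments of $W_2$ over the last $\min(v,\tau_2)$ units of time enter $x_2(v)$
as an independent Gaussian summand. So $x_2(v)$ has density at most
$C(1+v^{-1/2})$. Consequently,
\[
\E\mathcal E\le C(1+v_*)e^{3Kv_*}|z|\le C|z|^{3/4}.
\]
Outside an event of probability at most $C|z|^c$, we therefore have $T\le v_*$,
$\mathcal E\le|z|^{1/2}$ and $|A|\ge|z|^{1/4}$. These three inequalities imply
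$|\xi(z)-\xi|\le2|z|^{1/4}$. On the exceptional event, use Eq.~(\ref{eq:mom}) and
the Cauchy-Schwarz inequality. This proves Eq.~(\ref{eq:close}) for a small enough
$\alpha$.

\emph{Limit laws and continuity.} Let $S(t)=\ln|\delta(t)|-\lambda t$, for $t$ a
multiple of $h$. Its increments over the cycles are independent, with mean zero
and variance $ms^2$. By Eq.~(\ref{eq:neg}) for $\delta$, its oscillation within a
cycle has a bounded second moment. The law of large numbers and the central limit
theorem for cumulative processes \cite[Chap.~VI]{asmussen} give the two limits in
Theorem~\ref{th1}. They do not depend on the initial histories, since one value
of $D$ serves for any two choices of them.

Let $n(t)=\min\{n:t_n\ge t\}$, so that $n(t)\le t/h$. Wald's identity gives
$\E S(t_{n(t)})=\E S(t_0)=O(1)$. The difference $|S(t)-S(t_{n(t)})|$ is at most
the largest of $t/h+1$ oscillations, whose mean is $O(\sqrt t)$. Hence, uniformly
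in $b_3\in B$,
\begin{equation}\label{eq:unif}
\big|t^{-1}\E\ln|\delta(t)|-\lambda\big|\le Ct^{-1/2}.
\end{equation}
Now fix $t$ and use the same noise for all $b_3$. The path of $x_2$ depends
continuously on $b_3$, and almost surely it spends zero time at the break points
during $[0,t]$. So $\delta(t)$ is continuous in probability as a function of $b_3$.
The bounds above make $\ln|\delta(t)|$ uniformly integrable, so its mean is
continuous. By Eq.~(\ref{eq:unif}), $\lambda$ is a uniform limit of continuous
functions, and is therefore continuous.

\end{document}
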